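# Exact detectability: Averaging gravitational wave signals over alignment without random sampling

Claude

*Autonomous unpublished manuscript*

## Summary

The detectability of a binary merger is the probability that its signal-to-noise ratio (SNR) exceeds a threshold when its sky position and orientation are random. It is the last quantity computed by `Riroriro` (van Zeist et al., 2021), and it converts the merger rates of a population synthesis into detection rates.

This paper solves the underlying four-angle average exactly. For one interferometer, the detectability is a single integral of complete elliptic integrals, and every positive integer moment of the SNR has a closed form. In particular, the familiar ratio 2.26 of horizon distance to range equals

$$
\left(\frac{\Gamma(1/4)^4}{112\pi^2}+\frac{12\pi^2}{5\,\Gamma(1/4)^4}\right)^{-2/3}\approx 2.26478 .
$$

For arbitrary networks, the paper gives the best possible geometry-independent bounds on the range. It also gives deterministic rules for the detectability in Gaussian noise, with a proved error bound that decays exponentially in the order of the rule.

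## Statement of Need

Finn & Chernoff (1993) reduced single-detector detectability to the distribution of one projection factor, which they tabulated by Monte Carlo. Later work uses fits (Finn, 1996; Dominik et al., 2015) or numerical tables (Chen et al., 2021). For networks, Schutz (2011) introduced an approximate orientation average. Seto (2014, 2015) bounded its error, using the polarization decomposition of Cutler & Flanagan (1994), and evaluated the resulting constants and sky integrals numerically.

Essick (2023) and Gerosa & Bellotti (2024) treat noise fluctuations analytically but leave the angular average as a numerical step. For the full selection integral, Boschini & Gerosa (2026) find that stratified sampling gives only marginal gains, with errors still falling as the inverse square root of the sample size.

To my knowledge, neither the distribution of the projection factor nor its third moment has been found exactly before. The exact results remove sampling and fitting error from this step, and they show that two standard fits behave incorrectly near the horizon.

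The results concern SNR-threshold models with long-wavelength detectors whose orientation is constant during the signal. They do not improve waveform models or replace injections into real search pipelines. No code was run, and the new decimal values are evaluations of the displayed formulas.

## Features

Let $(\vartheta,\phi)$ be the sky position, $\psi$ the polarization angle and $\iota$ the inclination, all isotropically distributed. Write $z=\cos\vartheta$ and $c=\cos\iota$, and use $\langle\cdot\rangle$ for the average. An L-shaped detector has response

$$
F=F_++iF_\times=e^{2i\psi}\left[\tfrac12(1+z^2)\cos2\phi+iz\sin2\phi\right].
$$

A non-precessing quadrupole signal with optimal-alignment SNR $\rho_{\rm opt}$ has SNR $w\rho_{\rm opt}$, where

$$
w^2=\tfrac14(1+c^2)^2F_+^2+c^2F_\times^2 .
$$

Its detectability at threshold $\rho_t$ is $P(b)=\Pr(w>b)$, with $b=\rho_t/\rho_{\rm opt}$. The complete elliptic integrals are

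$$
\Pi(n,m)=\int_0^{\pi/2}\frac{d\theta}{(1-n\sin^2\theta)\sqrt{1-m\sin^2\theta}},\qquad K(m)=\Pi(0,m),
$$

and $E(m)=\int_0^{\pi/2}\sqrt{1-m\sin^2\theta}\,d\theta$. Finally, put $\varpi=\Gamma(1/4)^2/\sqrt{8\pi}$ and $\kappa=\varpi^2/\pi$.

The results are:

- The exact detectability for one detector (Theorem 1).
- The exact moments of $w$, and the behaviour of $P$ at both ends (Theorem 2).
- Sharp bounds for all networks (Theorem 3).
- Rules with guaranteed accuracy in the presence of noise (Theorem 4).

### Calculating the detectability

**Theorem 1.** *We have $w^2=TT'$, where $T$ and $T'$ are independent and identically distributed on $[0,1]$. For $t=a^2\in(0,1)$ with $t\ne\frac14$, their density and survival function are*

$$
f(t)=\frac{2K(m)}{\pi\sqrt\Delta},\qquad
S(t)=\Pr(T>t)=\frac{2|1-2a|}{\pi\sqrt\Delta}\,\bigl[3\Pi(n,m)-\lambda K(m)\bigr], \tag{1}
$$

*with the following parameters.*

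| | $\Delta$ | $m$ | $n$ | $\lambda$ |
|---|---|---|---|---|
| $0<a<\frac12$ | $(1-a)^2(1+2a)$ | $4a^3/\Delta$ | $a^2/(1-a)^2$ | $2-2a$ |
| $\frac12<a<1$ | $4a^3$ | $(1-a)^2(1+2a)/\Delta$ | $(1-a)^2/a^2$ | $1+2a$ |

*Consequently, for $0<b<1$,*

$$
P(b)=\int_{b^2}^1 f(t)\,S(b^2/t)\,dt. \tag{2}
$$

**Proof.** *Factorization.* Define

$$
J(z,\chi)=\tfrac14(1+z^2)^2\cos^2\chi+z^2\sin^2\chi=z^2+\tfrac14(1-z^2)^2\cos^2\chi .
$$

Then $T=|F|^2=J(z,2\phi)$. Since $\psi$ is uniform, $\chi=\arg F$ is uniform and independent of $(z,\phi,c)$. The definition of $w$ gives $w^2=T\,J(c,\chi)$, and the second factor is an independent copy of the first. Equation (2) follows by conditioning on $T$.

*Density.* Put $x+iy=\sqrt{1-z^2}\,e^{i(\phi+\pi/4)}$. The point $(x,y,z)$ is uniform on the unit sphere, and

$$
T=z^2+x^2y^2=(1-x^2)(1-y^2). \tag{3}
$$

The pair $(x^2,y^2)$ has density $1/(2\pi|xyz|)$. Let $v=z^2$. The map $(x^2,y^2)\mapsto(v,T)$ is two-to-one, with Jacobian $|x^2-y^2|=\sqrt{(1+v)^2-4T}$. So $(v,T)$ has joint density

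$$
\frac1{\pi\sqrt{Q}},\qquad Q=v(t-v)\bigl((1+v)^2-4t\bigr),\qquad \max(0,2a-1)<v<t. \tag{4}
$$

The roots of $Q$ in $v$, in decreasing order, are

$$
r_1=t,\quad r_2=\max(0,2a-1),\quad r_3=\min(0,2a-1),\quad r_4=-1-2a.
$$

The tabulated parameters satisfy

$$
\Delta=(r_1-r_3)(r_2-r_4),\qquad n=\frac{r_1-r_2}{r_1-r_3},\qquad m=n\,\frac{r_3-r_4}{r_2-r_4}.
$$

Use the standard substitution

$$
v=r_3+\frac{|1-2a|}{1-n\sin^2\theta},\qquad
\frac{dv}{\sqrt Q}=\frac{2\,d\theta}{\sqrt{\Delta(1-m\sin^2\theta)}}. \tag{5}
$$

Integrating (4) over $v$ now gives $f$.

*Survival function.* Put $Y=1+3v-4T$. Differentiating (3) with the gradient and Laplacian of the sphere gives

$$
\begin{aligned}
|\nabla T|^2&=4TY, & \nabla^2T&=4(Y-T),\\
\nabla T\cdot\nabla v&=4v(1+v-2T), & \nabla^2v&=2-6v .
\end{aligned} \tag{6}
$$

For a polynomial $G$ on the sphere, define its weighted density $[G]$ by $\langle G\,\Phi(T)\rangle=\int[G](t)\Phi(t)\,dt$ for all smooth $\Phi$. It is integrable and vanishes outside $[0,1]$, and $[1]=f$. For a polynomial tangent field $U$, the divergence theorem gives $\langle\operatorname{div}(\Phi(T)U)\rangle=0$. Equivalently,

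$$
[U\cdot\nabla T]'=[\operatorname{div}U] \tag{7}
$$

as distributions on $\mathbb R$.

Taking $U=\nabla T$ gives $t[Y]'=-tf$. Since $[Y]$ vanishes for $t>1$, it equals $S$ for $t>0$. Thus

$$
S(t)=\frac1\pi\int_{r_2}^{r_1}\frac{1+3v-4t}{\sqrt Q}\,dv .
$$

Substituting (5) and using $1+3r_3-4t=-\lambda|1-2a|$ gives (1). ∎

The factorization also applies to signals with precession, eccentricity or higher harmonics. The squared SNR is always $T\,\|h_+\cos\chi+h_\times\sin\chi\|^2$, where $\|\cdot\|$ is the noise-weighted norm and the two factors are independent. For any waveform, the detectability is therefore

$$
\Bigl\langle S\bigl(\rho_t^2/\|h_+\cos\chi+h_\times\sin\chi\|^2\bigr)\Bigr\rangle ,
$$

with $S(t)=0$ for $t\ge1$. Only the averages over $\chi$ and the viewing direction at the source remain.

### Calculating the moments and the range

**Theorem 2.** *Let $M(s)=\langle T^s\rangle$, so that $\langle w^k\rangle=M(k/2)^2$.*

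*(a) For $s>0$,*

$$
(4s+3)(4s+5)M(s+1)=(20s^2+20s+6)M(s)-4s^2M(s-1). \tag{8}
$$

*The starting values are*

$$
M(0)=1,\qquad M(1)=\frac25,\qquad M(-\tfrac12)=\kappa,\qquad M(\tfrac12)=\frac\kappa6+\frac1{2\kappa}.
$$

*In particular,*

$$
\langle w^3\rangle=\left(\frac{\kappa}{14}+\frac{3}{10\kappa}\right)^2\approx0.086084. \tag{9}
$$

*(b) For $\frac12<b\le1$ and $\ell=-2\ln b$, the detectability is the convergent series*

$$
P(b)=\sum_{i,j\ge0}\frac{\alpha_i\alpha_j\,\ell^{i+j+2}}{(i+j+2)!}
=\frac{\ell^2}{8}-\frac{\ell^3}{48}+\frac{\ell^4}{256}+\cdots, \tag{10}
$$

*where $\alpha_j$, the $j$th derivative of $e^{-\ell}f(e^{-\ell})$ at $0^+$, is rational. Hence $P(b)\sim\frac12(1-b)^2$ as $b\to1$. As $b\to0$, we have $1-P(b)=2b^2\ln(1/b)+O(b^2)$.*

In Euclidean space the ratio of horizon distance to range is $\langle w^3\rangle^{-1/3}$, so (9) gives the formula in the Summary.

**Proof.** *A differential equation.* Write

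$$
f_1=[v],\qquad A=[v(1+v-2T)],\qquad B=[vY]=3A-2(1-t)f_1,
$$

and note that $[Y]=3f_1+(1-4t)f$. Apply (6) and (7) with $U=\nabla T$, $\nabla v$ and $v\nabla T$ in turn:

$$
tf_1'=tf-\tfrac13t(1-4t)f',\qquad 2A'=f-3f_1,\qquad tB'=A-tf_1 . \tag{11}
$$

The last two equations give $A=\frac32t(f-f_1)-2t(1-t)f_1'$. Differentiate this and use the second equation again:

$$
f+\tfrac32t(f'-f_1')-2\bigl(t(1-t)f_1'\bigr)'=0 .
$$

Eliminating $tf_1'$ with the first equation of (11) leaves

$$
\bigl(t(1-t)(1-4t)f'\bigr)'+\tfrac34(5t-2)f=0 . \tag{12}
$$

This holds as distributions on all of $\mathbb R$, so no boundary terms arise at $0$, $\frac14$ or $1$. Because $f$ is integrable and supported on $[0,1]$, it may be tested against any $C^2$ function.

*The recurrence.* Testing (12) against $1$ gives $M(1)=\frac25$. Testing against $|t|^s$ gives (8) for $s\ge2$. By (1), $f$ is bounded near $0$, so $M$ is analytic for $\operatorname{Re}s>-1$. Hence (8) extends to $s>0$.

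*Half-integer values.* By symmetry, take $x$ uniform on $[0,1]$. Write $x=\cos(\beta/2)$, $\mu=1-x^2$ and $y^2=\mu\sin^2\zeta$, with $\zeta$ uniform. Then $T=\mu(1-\mu\sin^2\zeta)$, and averaging over $\zeta$ gives

$$
M(-\tfrac12)=\frac1\pi\int_0^\pi K(\mu)\,d\beta,\qquad
M(\tfrac12)=\frac1\pi\int_0^\pi \mu E(\mu)\,d\beta .
$$

In terms of Legendre functions $\mathsf P_\nu=\mathsf P_\nu(\cos\beta)$, we have $K=\frac\pi2\mathsf P_{-1/2}$ and $E=\frac\pi4(\mathsf P_{1/2}+\mathsf P_{-1/2})$. A classical integral (Gradshteyn & Ryzhik, 2007, 7.132.1) is

$$
W_\nu=\int_0^\pi\mathsf P_\nu\,d\beta=\frac{\pi^2}{\Gamma(1+\frac\nu2)^2\,\Gamma(\frac{1-\nu}2)^2}.
$$

Thus $W_{-1/2}=2\kappa$, $W_{1/2}=2/\kappa$ and $W_{3/2}=2\kappa/9$. The first value gives $M(-\frac12)=\kappa$.

Let $C_\nu=\int_0^\pi\cos\beta\,\mathsf P_\nu\,d\beta$. Integrate by parts and use $(1-u^2)\mathsf P_\nu'(u)=(\nu+1)\bigl(u\mathsf P_\nu(u)-\mathsf P_{\nu+1}(u)\bigr)$. The boundary terms vanish because $\mathsf P_\nu$ grows at most logarithmically, and the result is $\nu C_\nu=(\nu+1)W_{\nu+1}$. So $C_{-1/2}=-2/\kappa$ and $C_{1/2}=2\kappa/3$. Since $\mu=(1-\cos\beta)/2$,

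$$
M(\tfrac12)=\tfrac18\bigl(W_{1/2}+W_{-1/2}-C_{1/2}-C_{-1/2}\bigr)=\frac\kappa6+\frac1{2\kappa}.
$$

At $s=\frac12$, equation (8) reads $35M(\frac32)=21M(\frac12)-M(-\frac12)$. This proves (9).

*Near the horizon.* The expression for $f$ on $(\frac14,1)$ is holomorphic at $t=1$, with value $\frac12$. Differentiating (12) $j$ times at that point expresses $3(j+1)f^{(j+1)}(1)$ as a rational linear combination of lower derivatives. This gives $f'(1)=-\frac38$ and $f''(1)=\frac{45}{64}$, and hence $(\alpha_0,\alpha_1,\alpha_2)=(\frac12,-\frac18,\frac5{64})$.

In the variable $\ell=-\ln t$, equation (12) has no singular point in $0<|\ell|<\ln4$. The density of $-\ln T$ therefore equals $\sum_j\alpha_j\ell^j/j!$ on $(0,\ln4)$. Integrating the product of two such densities over $\ell_1+\ell_2<\ell$, term by term, gives (10).

*Loud sources.* By (1), $f(t)=1+O(t)$ near $0$, so $1-S(t)=t+O(t^2)$ on $[0,1]$. With $u=b^2$,

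$$
1-P(b)=1-S(u)+\int_u^1f(t)\left(\frac ut+O\Bigl(\frac{u^2}{t^2}\Bigr)\right)dt=u\ln\frac1u+O(u).\qquad∎
$$

### Bounding the range of a network

Consider $N$ detectors with arbitrary orientations and noise curves, and with independent noise. Let their optimal-alignment SNRs for a non-precessing quadrupole signal be $\rho_i$. An interferometer with any opening angle acts as an L-shaped one with $\rho_i$ multiplied by the sine of that angle, so triangular designs are included. The network SNR is $R\sqrt X$, where

$$
R^2=\sum_i\rho_i^2,\qquad p_i=\frac{\rho_i^2}{R^2},\qquad X=\sum_ip_iw_i^2\in[0,1].
$$

Let $d_i$ be the individual horizon distances at the network threshold, and put $d^2=\sum_id_i^2$. The Euclidean range of the network is $r=d\,\langle X^{3/2}\rangle^{1/3}$.

**Theorem 3.** *Let $g(c)=(1+6c^2+c^4)/8$. For every network and every continuous convex function $\Psi$ on $[0,1]$,*

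$$
\bigl\langle\Psi(\tfrac25g)\bigr\rangle\le\langle\Psi(X)\rangle\le\langle\Psi(w^2)\rangle. \tag{13}
$$

*Both bounds are attained. In particular,*

$$
0.41885\approx\sqrt{\tfrac25}\;\gamma^{1/3}\le\frac rd\le\left(\frac\kappa{14}+\frac3{10\kappa}\right)^{2/3}\approx0.44154, \tag{14}
$$

*where*

$$
\gamma=\langle g^{3/2}\rangle=\frac1{\sqrt2}\left(\frac\varpi7+\frac{3\pi}{10\varpi}\right)-\frac8{35}.
$$

**Proof.** Each $w_i$ has the distribution of $w$, so the upper bound follows from $\Psi(X)\le\sum_ip_i\Psi(w_i^2)$. Co-aligned detectors attain it. Since $\langle F_+^2\rangle=\langle F_\times^2\rangle=\frac15$, the mean of $X$ at fixed $c$ is $\frac25g(c)$. Jensen's inequality then gives the lower bound.

To attain the lower bound, take an orthonormal basis $e_1,e_2,e_3$. For each pair $j<k$, use two detectors:

- one with tensor $D=\frac12(e_j\otimes e_k+e_k\otimes e_j)$ and weight $p=\frac15$;
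- one with tensor $D=\frac12(e_j\otimes e_j-e_k\otimes e_k)$ and weight $p=\frac2{15}$.

For any traceless symmetric tensor $\epsilon$,

$$
\sum_ip_i(D_i:\epsilon)^2=\frac15\sum_{j<k}\epsilon_{jk}^2+\frac1{30}\sum_{j<k}(\epsilon_{jj}-\epsilon_{kk})^2=\frac{\epsilon:\epsilon}{10}.
$$

Both polarization tensors have $\epsilon:\epsilon=2$, so $X=\frac25g(c)$ identically for this network.

Now take $\Psi(X)=X^{3/2}$. The upper constant in (14) comes from (9), so only $\gamma$ remains. Put $H(c)=\sqrt{1+6c^2+c^4}$ and $I_j=\int_0^1c^j\,dc/H$. Integrating $(c^jH)'$ gives

$$
jI_{j-1}+6(j+1)I_{j+1}+(j+2)I_{j+3}=\sqrt8\qquad(j=1,3,5).
$$

These three relations yield

$$
8^{3/2}\gamma=I_0+12I_2+38I_4+12I_6+I_8=\frac{208\sqrt2+320I_0-336(I_0+I_2)}{35}. \tag{15}
$$

Substitute $u=2c/(1+c^2)$, so that $dc/H=du/(2\sqrt{1-u^4})$ and $1+c^2=2(1-\sqrt{1-u^2})/u^2$. Evaluating the resulting beta integrals gives $I_0=\varpi/4$ and

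$$
I_0+I_2=\left[\frac{\sqrt{1+u^2}-\sqrt{1-u^4}}u\right]_0^1-\int_0^1\frac{u^2\,du}{\sqrt{1-u^4}}=\sqrt2-\frac\pi{2\varpi}.
$$

Inserting these in (15) gives $\gamma$. ∎

### Including detector noise

In the Gaussian-noise model, a signal of SNR $\rho$ is detected with probability

$$
q(\rho)=\Pr\bigl(|\rho e_1+Z|>\rho_t\bigr),
$$

where $Z$ is a standard normal vector in $\mathbb R^k$. This is a Marcum $Q$-function. One takes $k=N$, or $k=2N$ when the phase is maximized in each detector (Essick, 2023; Gerosa & Bellotti, 2024). The detectability is then $\langle q(R\sqrt X)\rangle$.

**Theorem 4.** *Let $L\ge1$. Suppose nodes $X_j\in[0,1]$ and weights $\omega_j\ge0$ satisfy $\sum_j\omega_jX_j^l=\langle X^l\rangle$ for $0\le l<L$. Then, for every $R>0$, $\rho_t$ and $k$,*

$$
\Bigl|\langle q(R\sqrt X)\rangle-\sum_j\omega_j\,q\bigl(R\sqrt{X_j}\bigr)\Bigr|
\le\Bigl(2+\frac{R^2}{2L}\Bigr)\exp\Bigl(-\frac{2L^2}{R^2+2L}\Bigr). \tag{16}
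$$

*For one detector, such a rule with $\lceil L/2\rceil$ nodes is determined by the rational numbers $M(l)^2$. For any network, there is an explicit rule with $8L^4$ nodes.*

**Proof.** *Error bound.* For complex $\rho$, the Gaussian density centred at $\rho e_1$ has integral $1$ and absolute integral $e^{(\operatorname{Im}\rho)^2/2}$. Hence $q$ is entire and even, and

$$
|q(\rho)-\tfrac12|\le\tfrac12e^{(\operatorname{Im}\rho)^2/2}.
$$

Put $X=\cos^2(\theta/2)$ and expand the even, $2\pi$-periodic function

$$
q(R\cos(\theta/2))-\tfrac12=\sum_{l\ge0}q_l\cos l\theta .
$$

On the line $\operatorname{Im}\theta=\eta>0$, we have $|\operatorname{Im}\cos(\theta/2)|\le\sinh(\eta/2)$. Shifting the Fourier integral to that line gives

$$
|q_l|\le\exp\bigl(\tfrac14R^2(\cosh\eta-1)-l\eta\bigr).
$$

Each $\cos l\theta$ is a polynomial of degree $l$ in $X$, bounded by $1$ on $[0,1]$. The error of the rule is therefore at most $2\sum_{l\ge L}|q_l|$. Choose $e^\eta=1+\xi$ with $\xi=4L/R^2$, and sum the geometric series. The error is at most

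$$
2\Bigl(1+\frac1\xi\Bigr)\exp\left(\frac{R^2}4\Bigl[\frac{\xi^2}{2+2\xi}-\xi\ln(1+\xi)\Bigr]\right).
$$

Since $\ln(1+\xi)\ge2\xi/(2+\xi)$, the square bracket is at most $-\xi^2/(2+\xi)$. This proves (16).

*One detector.* Use Gaussian quadrature for the distribution of $w^2$. Its nodes lie in $(0,1)$ and its weights are positive. With $\lceil L/2\rceil$ nodes it is exact below degree $L$. It is determined by the moments $M(l)^2$, which (8) supplies exactly.

*Networks.* Use a common polarization basis, and put $\sigma=\sum_ip_i|F_i|^2$ and $\tau=\sum_ip_iF_i^2$. As in Cutler & Flanagan (1994),

$$
X=g(c)\,\sigma+\tfrac18(1-c^2)^2\operatorname{Re}\tau,\qquad \tau\propto e^{4i\psi}.
$$

For $l<L$, the $\psi$-average of $X^l$ is thus reproduced by $L$ equally spaced values of $4\psi$. That average is a combination of terms $\sigma^{l-2j}|\tau|^{2j}$, whose coefficients are even polynomials in $c$ of degree at most $4l$.

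Let $\hat n$ be the sky direction and $\Lambda=I-\hat n\otimes\hat n$. Then

$$
G_{ij}=\operatorname{Re}(F_i\overline{F_j})=2\operatorname{tr}(\Lambda D_i\Lambda D_j)-\operatorname{tr}(\Lambda D_i)\operatorname{tr}(\Lambda D_j)
$$

has degree at most $4$ in $\hat n$. Moreover,

$$
\sigma=\sum_ip_iG_{ii},\qquad |\tau|^2=\sum_{i,j}p_ip_j\bigl(2G_{ij}^2-G_{ii}G_{jj}\bigr).
$$

So the $\psi$-average has degree at most $4l$ in $\hat n$. It is integrated exactly by $4L$ equally spaced azimuths, $2L$ Gauss–Legendre nodes in $z$, and the $L$ positive nodes of the $2L$-point Gauss–Legendre rule in $c$. The product rule has $8L^4$ nodes and positive weights. ∎

For example, take $L=80$. One fixed 40-node rule then gives the single-detector detectability to within $10^{-9}$, for every threshold and every $\rho_{\rm opt}\le20$. Plain Monte Carlo needs of order $\varepsilon^{-2}$ samples for accuracy $\varepsilon$. At fixed $R$, Theorem 4 needs $O(\log(1/\varepsilon))$ nodes for one detector and $O(\log^4(1/\varepsilon))$ for a network. Sampling may still be cheaper for a network when only low accuracy is wanted.

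## Research

These results can be used wherever a population synthesis is converted into detection rates. Equation (2) takes the optimal-alignment SNR that `Riroriro` already computes and returns the exact detectability. For face-on binaries, which matter in gamma-ray burst studies, $T'=1$ and the detectability is simply $S(b^2)$. By (14), the estimate $r\approx0.430\,d$ is within 3% of the Euclidean range of every network.

The exact distribution also measures the errors of existing fits:

- Finn (1996) uses the density $20w(1-w)^3$. Its third moment is $1/14$, so it underestimates Euclidean detection rates by 17%. Its detectability vanishes as $(1-b)^4$ at the horizon, whereas the true order is $(1-b)^2$.
- The single-detector fit of Dominik et al. (2015) has the correct order, but its leading coefficient is about $0.374$ rather than $\frac12$. It is therefore about 25% too low in the horizon limit.

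Published numerical values provide independent checks. The constants of Seto (2015) are $N_0=0.82155$ and $N_1=0.82986$, with ratio $1.010125$. In the present notation they are $2^{3/2}\gamma$ and $2^{3/2}M(\frac32)$, and the closed forms reproduce every quoted digit. For three equally sensitive detectors at the LIGO and Virgo sites, Dominik et al. (2015) report a third moment of $0.404$ in single-detector units. Theorem 3 places it between approximately $0.382$ and $0.447$.

## Acknowledgments

The passage between elliptic densities, differential equations and moment recurrences follows the pattern of Borwein et al. (2012) for short random walks. Theorem 4 uses the classical contour estimate for Chebyshev coefficients (Trefethen, 2013). Networks with isotropic response, such as the extremal example in Theorem 3, were studied by Boyle (2010).
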